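\documentclass[a4paper,10pt]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Limits of Mahler measures by differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Brunault, Guilloux, Mehrabdollahei and Pengo on the convergence of Mahler measures under multivariate monomial substitutions. The proof uses only Fubini's theorem and Weierstrass approximation. In particular, it does not assume the univariate theorem of Boyd and Lawton, which it reproves. A second short argument bounds the error term by $O(\log(\rho)/\rho)$, where $\rho$ is the size of the smallest integer relation between the exponents of the substitution. This implies the explicit bound of the four authors, whose exponent depends on the number of monomials.
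\end{abstract}

\section{Introduction}

Let $P \in \C[z_1^{\pm 1},\dots,z_n^{\pm 1}]$ be a non-zero Laurent polynomial. The average of $\log|P|$ over the unit torus,
\[
  m(P) := \int_{[0,1]^n} \log |P(e^{2\pi i t_1},\dots,e^{2\pi i t_n})| \, dt_1 \cdots dt_n,
\]
is called its (logarithmic) Mahler measure. Motivated by Lehmer's question \cite{Lehmer} on the small values of $m$ at integer polynomials, Boyd \cite{Boyd,Boyd_Spec} discovered that $m(P)$ is a limit of Mahler measures in one variable, obtained by replacing the variables of $P$ with monomials. A general substitution of this kind is encoded by a matrix $A = (a_{i,j}) \in \Z^{m\times n}$, to which one attaches
\[
  P_A(z_1,\dots,z_m) := P\Bigl(\prod_{i=1}^m z_i^{a_{i,1}},\dots,\prod_{i=1}^m z_i^{a_{i,n}}\Bigr),
  \qquad
  \rho(A) := \min\{\|v\|_\infty \colon v \in \Z^n \setminus \{0\},\ Av = 0\},
\]
with $\min\emptyset = +\infty$. The following result is due to Lawton \cite{Lawton} for matrices with one row, and to Brunault, Guilloux, Mehrabdollahei and Pengo \cite[Theorems~1.1 and~3.1]{BGMP} in general.

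\begin{theorem}\label{thm:main}
Let $P \in \C[z_1^{\pm1},\dots,z_n^{\pm1}]$ be non-zero. If the matrices $A_d \in \Z^{m_d\times n}$ satisfy $\rho(A_d) \to +\infty$ as $d \to +\infty$, then $P_{A_d} \neq 0$ for large $d$, and $m(P_{A_d}) \to m(P)$.
\end{theorem}

The difficulty comes from the zeros of $P$ on the torus. One has to show that the set where $|P_A|$ is small has small measure, uniformly in $A$, although the degree of $P_A$ is unbounded. Our main observation is that this takes only a few lines. If a polynomial $Q$ is small at $z$ and at $yz$, then $Q(yz)-Q(z)$ is small too. As a polynomial in $z$, this difference has lost the constant term of $Q$. Averaging over $y$ therefore gives an induction on the number of monomials, in which neither the degree nor the number of variables plays any role. Section~\ref{sec:convergence} contains this argument (Lemma~\ref{lem:small}) and the complete proof of Theorem~\ref{thm:main}.

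In Section~\ref{sec:error} we turn to the quantitative form of the theorem. For a polynomial with $k$ monomials, \cite[Theorem~4.1]{BGMP} bounds $|m(P_A)-m(P)|$ by an explicit multiple of $\log(\rho)^n \rho^{-1/(k-1)}$, where $\rho=\rho(A)$. Combining Lemma~\ref{lem:small} with the three-circles theorem, we get an explicit multiple of $\log(\rho)/\rho$ (Theorem~\ref{thm:error}), from which we recover the earlier bound with its constants (Corollary~\ref{cor:BGMP}). An example in Section~\ref{sec:discussion} shows that the exponent of $\rho$ is now the best possible for a bound which is uniform in the coefficients of $P$.

\subsection{Historical remarks}

We know of two earlier proofs of Theorem~\ref{thm:main}, and both rest on an estimate of Lawton \cite[Theorem~1]{Lawton}: a monic univariate polynomial with $k \geq 2$ terms has modulus at most $r$ on a subset of the circle of measure $O_k(r^{1/(k-1)})$. Lawton obtains this by induction on $k$, comparing the polynomial with its derivative on suitably chosen arcs. His estimate was refined and carried over to several variables by Dobrowolski \cite{Dobrowolski}, Habegger \cite{Habegger}, and Dimitrov and Habegger \cite[Appendix~A]{DH}. The last two papers also give rates of convergence for matrices with one row. The proof of Theorem~\ref{thm:main} in \cite{BGMP} quotes from \cite{DH} the resulting uniform $L^2$-bound for $\log|P_A|$. The second proof, by Aitken, Ayers and Smith \cite{AAS}, takes Lawton's limit theorem as its input. Estimates of the same type also follow from the Tur\'an--Nazarov inequality \cite{Nazarov}, for which see also the recent proof of Friedland \cite{Friedland}.

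Lemma~\ref{lem:small} replaces all these inputs. Its exponent $2^{-k}$ is much weaker than the known ones, and what we contribute is its proof. The loss is harmless: even in the error term, it affects only the constant.

Several ideas below are borrowed. The plan of regularising the logarithm and then approximating by trigonometric polynomials goes back to \cite[Lemma~1]{Boyd} and \cite{Lawton}, and Corollary~\ref{cor:reg} is the analogue of the regularisation estimate in \cite[Section~4]{BGMP}. Squaring and differencing is the classical device of Weyl and van der Corput. Related arguments were applied to sublevel sets by Carbery, Christ and Wright \cite{CCW}, and to small ball probabilities by Costello, Tao and Vu \cite{CTV}. In Section~\ref{sec:error}, Lemma~\ref{lem:dense} is a quantitative Kronecker theorem of a familiar kind, proved with a peak function in the manner of Bohr and Jessen \cite{BJ} (see also \cite{GM}), and \eqref{eq:growth} is a Bernstein--Walsh inequality.

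\section{Notation and conventions}

\subsection{Tori}

We write $\T^n \subseteq \C^n$ for the group of points whose coordinates all have modulus one, and $\mu_n$ for its Haar measure of total mass one. Products and exponentials of vectors are taken coordinate by coordinate. For $v \in \Z^n$ we put $z^v := z_1^{v_1}\cdots z_n^{v_n}$. If $v \neq 0$, then $z^v$ is uniformly distributed on the unit circle with respect to $\mu_n$, and so has mean zero.

\subsection{Polynomials}

Let $P = \sum_v c_v z^v$ be a non-zero Laurent polynomial. Its support $\supp(P) := \{v \colon c_v \neq 0\}$ has cardinality $k(P)$, and diameter $\diam(P)$ for the $\ell^\infty$-norm. We set $L_\infty(P) := \max_v |c_v|$, and we define the regularised Mahler measure
\[
  m_\varepsilon(P) := \int_{\T^n} \log(|P|+\varepsilon)\, d\mu_n \qquad (\varepsilon>0).
\]

\subsection{Matrices}

A matrix $A \in \Z^{m\times n}$ gives a homomorphism $z \mapsto z^A$ from $\T^m$ to $\T^n$, characterised by $(z^A)^v = z^{Av}$. Thus $P_A(z) = P(z^A) = \sum_v c_v z^{Av}$. If $\rho(A) > \diam(P)$, then $v \mapsto Av$ is injective on $\supp(P)$, whence
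\begin{equation}\label{eq:same}
  k(P_A) = k(P) \quad\text{and}\quad L_\infty(P_A) = L_\infty(P).
\end{equation}
Likewise, if all the exponents $v$ of a Laurent polynomial $T$ satisfy $\|v\|_\infty < \rho(A)$, then $T_A$ and $T$ have the same constant term:
\begin{equation}\label{eq:mean}
  \int_{\T^m} T(z^A)\, d\mu_m(z) = \int_{\T^n} T \, d\mu_n.
\end{equation}

\section{A short proof of the convergence}\label{sec:convergence}

This section proves Theorem~\ref{thm:main}. We show that $m_\varepsilon$ tends to $m$ uniformly on normalised polynomials with a given number of monomials, which reduces the theorem to the case of a continuous integrand.

\subsection{Small values of polynomials with few monomials}

\begin{lemma}\label{lem:small}
Let $Q = c_1 z^{v_1} + \dots + c_k z^{v_k}$, where $v_1,\dots,v_k \in \Z^m$ are distinct, $c_1,\dots,c_k \in \C$ and $c_1 \neq 0$. For every $r>0$, the set $S := \{z \in \T^m \colon |Q(z)| \leq r\}$ satisfies
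\[
  \mu_m(S) \leq 2 \, (r/|c_1|)^{2^{-k}}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=1$, then $S$ is empty unless $r \geq |c_1|$, and the bound is clear. Let $k \geq 2$ and $\beta := 2^{-(k-1)} \leq 1/2$. After dividing $Q$ by $z^{v_k}$, we have $v_k = 0$ and $v_1 \neq 0$. If $z$ and $yz$ both lie in $S$, then
\[
  Q(yz) - Q(z) = \sum_{j=1}^{k-1} c_j (y^{v_j}-1) \, z^{v_j}
\]
has modulus at most $2r$. The induction hypothesis applies to this polynomial in $z$ whenever $y^{v_1} \neq 1$, hence for almost every $y \in \T^m$. By Fubini's theorem and the invariance of $\mu_m$, we get
\[
  \mu_m(S)^2 = \int_{\T^m} \mu_m(\{z \in S \colon yz \in S\}) \, d\mu_m(y)
  \leq 2 \Bigl(\frac{r}{|c_1|}\Bigr)^{\beta} \int_{\T^m} \Bigl(\frac{2}{|y^{v_1}-1|}\Bigr)^{\beta} d\mu_m(y).
\]
Since $y^{v_1}$ is uniformly distributed on the circle and $|e^{i\pi t}-1| \geq 2|t|$ for $|t| \leq 1$, the last integral is at most $\int_0^1 t^{-\beta}dt \leq 2$. Taking square roots completes the induction.
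\end{proof}

\subsection{Regularisation and convergence of Mahler measures}

\begin{corollary}\label{cor:reg}
Let $Q$ be a Laurent polynomial in any number $m$ of variables, with $k(Q) = k$ and $L_\infty(Q)=1$. Put $\gamma := 2^{-k}$. Then $m(Q)$ is finite, and for every $\varepsilon>0$ we have
\[
  0 \leq m_\varepsilon(Q) - m(Q) \leq 2^{k+2} \varepsilon^{\gamma}.
\]
\end{corollary}

\begin{proof}
For $q \geq 0$ we have $\log(q+\varepsilon) - \log q = \int_q^{\infty} \frac{\varepsilon \, dr}{r(r+\varepsilon)}$. We take $q = |Q(z)|$ and integrate over $\T^m$. Applying Lemma~\ref{lem:small}, with the terms numbered so that $|c_1|=1$, we obtain
\begin{align*}
  m_\varepsilon(Q) - m(Q) &= \int_0^\infty \mu_m(\{|Q| \leq r\}) \, \frac{\varepsilon\, dr}{r(r+\varepsilon)} \\
  &\leq 2\int_0^\varepsilon r^{\gamma-1}dr + 2\varepsilon \int_\varepsilon^\infty r^{\gamma-2}dr
  = \frac{2\varepsilon^\gamma}{\gamma} + \frac{2\varepsilon^\gamma}{1-\gamma} \leq \frac{4\varepsilon^\gamma}{\gamma}. \qedhere
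\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scaling $P$ does not change $m(P_A)-m(P)$, so we assume $L_\infty(P)=1$. Put $k := k(P)$ and $\gamma := 2^{-k}$, and fix $\varepsilon>0$. The function $\log(|P|+\varepsilon)$ is continuous on $\T^n$, so by the Weierstrass theorem it is uniformly within $\varepsilon$ of a Laurent polynomial $T$. Let $A$ be any matrix for which $\rho(A)$ exceeds $\diam(P)$ and the $\ell^\infty$-norms of the exponents of $T$. Then \eqref{eq:mean} gives
\[
  |m_\varepsilon(P_A) - m_\varepsilon(P)| \leq 2\varepsilon.
\]
By \eqref{eq:same}, the polynomial $P_A$ is non-zero, and Corollary~\ref{cor:reg} applies to both $P$ and $P_A$. Therefore
\[
  |m(P_A) - m(P)| \leq 2\varepsilon + 2^{k+2}\varepsilon^\gamma.
\]
This holds for $A = A_d$ as soon as $d$ is large enough. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{An error term with exponent one}\label{sec:error}

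We now make Theorem~\ref{thm:main} quantitative. There is no error at all if $P$ is a monomial, or if $\rho(A) = +\infty$ (apply Theorem~\ref{thm:main} to a constant sequence), so we leave these cases aside.

\begin{theorem}\label{thm:error}
Let $P \in \C[z_1^{\pm1},\dots,z_n^{\pm1}]$ have $k \geq 2$ monomials, and let $A \in \Z^{m\times n}$ satisfy $5n\diam(P) \leq \rho(A) < +\infty$. Then
\[
  |m(P_A) - m(P)| \leq 2^{k+3} \, \delta \log(e/\delta), \qquad\text{where } \delta := \frac{5n\diam(P)}{\rho(A)}.
\]
\end{theorem}

The idea is to average $\log|P|$ over each coset of the subtorus $\{z^A \colon z \in \T^m\}$, and to show that all these averages are close to the largest one. We first check that any two cosets are close to each other.

\subsection{Density of subtori}

\begin{lemma}\label{lem:dense}
Let $A \in \Z^{m\times n}$ with $2 \leq \rho := \rho(A) < +\infty$. For every $x \in \T^n$, there exist $z \in \T^m$ and $\theta \in \R^n$ such that $xz^A = e^{i\theta}$ and $\|\theta\|_1 \leq 5n/\rho$.
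\end{lemma}

\begin{proof}
We use the Fej\'er--Korovkin kernel $|K|^2$, where $K(t) := \sum_{j=1}^{\rho-1} b_j t^j$ and $b_j := \sin(\pi j/\rho)$. Since $b_0 = b_\rho = 0$ and $b_{j-1}+b_{j+1} = 2\cos(\pi/\rho)\, b_j$, we have
\[
  \int_{\T^1} |1-t|^2 |K(t)|^2 d\mu_1(t) = \sum_{j=1}^{\rho-1} b_j(2b_j - b_{j-1} - b_{j+1})
  = \Bigl(2 - 2\cos\frac{\pi}{\rho}\Bigr) \sum_{j=1}^{\rho-1} b_j^2 < \frac{\pi^2}{\rho^2} \int_{\T^1} |K|^2 d\mu_1.
\]
Hence the function
\[
  T(y) := \Bigl(\frac{n\pi^2}{\rho^2} - \sum_{j=1}^n |1-y_j|^2\Bigr) \prod_{j=1}^n |K(y_j)|^2 \qquad (y \in \T^n)
\]
has positive mean. It is given by a Laurent polynomial whose exponents satisfy $\|v\|_\infty \leq \rho-1$, and so is its translate $y \mapsto T(xy)$. By \eqref{eq:mean}, we have $T(xz^A)>0$ for some $z \in \T^m$. Write $xz^A = e^{i\theta}$ with $\theta \in [-\pi,\pi]^n$. Then the Cauchy--Schwarz inequality gives
\[
  \|\theta\|_1 \leq \frac{\pi}{2}\sum_{j=1}^n |1-e^{i\theta_j}| \leq \frac{\pi}{2} \cdot \sqrt{n} \cdot \frac{\pi\sqrt{n}}{\rho} \leq \frac{5n}{\rho}. \qedhere
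\]
\end{proof}

\subsection{Averages over cosets and the three-circles theorem}

We need two textbook properties of subharmonic functions \cite[Chapter~2]{Ransford}, among which we count the constant $-\infty$.
\begin{itemize}
\item[(a)] If $g(w,z)$ is continuous on $\C\times\T^m$ and holomorphic in $w$, then $w \mapsto \int_{\T^m} \log|g(w,z)|\,d\mu_m(z)$ is subharmonic on $\C$. (Fatou's lemma gives upper semicontinuity, and Fubini's theorem gives the submean inequality.)
\item[(b)] If $u$ is subharmonic on $\C$, then its maximum on a closed disc is attained on the boundary. If moreover $u \not\equiv -\infty$, then $s \mapsto \max_{|w| = e^s} u(w)$ is a finite convex function on $\R$ (the three-circles theorem).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Put $D := \diam(P) \geq 1$ and $\gamma := 2^{-k}$, and note that $0<\delta \leq 1$. After multiplying $P$ by a constant and a monomial, we have $L_\infty(P)=1$ and $\supp(P) \subseteq [0,D]^n$. Consider
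\[
  F(y) := \int_{\T^m} \log|P(yz^A)| \, d\mu_m(z) \qquad (y \in \C^n).
\]
Then $F(1,\dots,1) = m(P_A)$, the mean of $F$ over $\T^n$ is $m(P)$ by Fubini's theorem, and $F(yz^A) = F(y)$ for all $z \in \T^m$. We shall use two upper bounds for $F$.

First, let $x \in \T^n$, and let $\zeta \in \C^n$ satisfy $D\|\zeta\|_1 \leq \eta$ with $0<\eta \leq 1$. For $v \in \supp(P)$ we have $|e^{v\cdot\zeta}-1| \leq e^\eta - 1 \leq 2\eta$, so $|P(xe^\zeta z^A)| \leq |P(xz^A)| + 2k\eta$ on $\T^m$. By \eqref{eq:same}, Corollary~\ref{cor:reg} applies to $Q(z) := P(xz^A)$. Taking $\varepsilon = 2k\eta$ and using $(2k)^\gamma \leq 2$, we find
\begin{equation}\label{eq:holder}
  F(xe^\zeta) \leq F(x) + 2^{k+3}\eta^\gamma.
\end{equation}
In particular $F$ is continuous on $\T^n$. Let $U$ be its maximum on $\T^n$, attained at a point $x_0$.

Second, we claim that
\begin{equation}\label{eq:growth}
  F(y) \leq U + D\sum_{j=1}^n \log^+|y_j| \qquad (y \in \C^n),
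\end{equation}
where $\log^+ := \max(\log,0)$. Indeed, fix all the coordinates of $y$ except $w = y_j$, and put $g(w,z) := P(yz^A)$. Both $g(w,z)$ and $w^D g(1/w,z)$ are polynomials in $w$. Applying (a) to each of them, and then the maximum principle on the unit disc, we get
\[
  F(\dots,w,\dots) \leq \max_{|t|=1} F(\dots,t,\dots) + D\log^+|w| \qquad (w \in \C).
\]
Using this for each coordinate in turn proves \eqref{eq:growth}.

Now fix $x \in \T^n$. Lemma~\ref{lem:dense}, applied to $x^{-1}x_0$, gives $z \in \T^m$ and $\theta \in \R^n$ with $xe^{i\theta} = x_0z^A$ and $D\|\theta\|_1 \leq \delta$. The function $u(w) := F(xe^{iw\theta}) - U$ is subharmonic on $\C$ by (a), and $u(1)=0$. Let $M(s) := \max_{|w|=e^s} u(w)$ and $L := 2^k\log(1/\delta) \geq 0$, so that $e^{-\gamma L} = \delta$. Then
\[
  M(0) \geq 0, \qquad M(1) \leq e\delta, \qquad M(-L) \leq F(x) - U + 2^{k+3}\delta.
\]
Here the second inequality comes from \eqref{eq:growth}, and the third from \eqref{eq:holder} with $\eta = e^{-L}$. Since $M$ is convex,
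\[
  0 \leq (1+L)M(0) \leq M(-L) + L\,M(1) \leq F(x) - U + 2^{k+3}\delta + 2^k e\,\delta\log(1/\delta).
\]
Thus all the values of $F$ on $\T^n$ lie in the interval $[\,U - 2^{k+3}\delta\log(e/\delta),\, U\,]$. This interval contains the value $m(P_A)$ and the mean $m(P)$, which proves the theorem.
\end{proof}

\section{Discussion of the error term}\label{sec:discussion}

\subsection{Comparison with the previous bound}

Let us check that Theorem~\ref{thm:error} contains \cite[Theorem~4.1]{BGMP}, in its whole range and with the same constants.

\begin{corollary}\label{cor:BGMP}
Let $P$ be a Laurent polynomial in $n \geq 2$ variables, with $k \geq 2$ monomials and diameter $D$. If $A \in \Z^{m \times n}$ is such that $\rho := \rho(A)$ is finite and at least $\max\{7D^2, \exp(2(k-1)\max(n,5))\}$, then
\[
  |m(P_A)-m(P)| \leq 8\,(36ek)^{n-1} \log(\rho)^n \, (D/\rho)^{\frac{1}{k-1}}.
\]
\end{corollary}

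\begin{proof}
The hypothesis gives $D/\rho \leq (7\rho)^{-1/2} \leq e^{-(k-1)n}/\sqrt7$. Hence $\delta = 5nD/\rho \leq 5ne^{-n}/\sqrt7 < 1$, and $t := (D/\rho)^{1/(k-1)} \leq 1/2$. As $e/\delta \leq \rho$, Theorem~\ref{thm:error} bounds the error by
\[
  2^{k+3}\cdot 5n \, t^{k-1}\log(\rho) = 160\,n\,(2t)^{k-2}\, t\log(\rho) \leq 160\,n\,t\log(\rho).
\]
It remains to note that $\log(\rho) \geq 1$ and $160\,n \leq 8\,(72e)^{n-1} \leq 8\,(36ek)^{n-1}$.
\end{proof}

\subsection{Optimality of the exponent}

For an integer $N \geq 2$, take $P = (N-1) - Nz_1 + z_2$ and $A = (1,N)$. Here $n=2$, $k(P)=3$, $\diam(P)=1$ and $\rho(A)=N$. Since $|N-1+z_2| \leq N$ on the circle, Jensen's formula in $z_1$ gives $m(P) = \log N$. On the other hand,
\[
  P_A(t) = (1-t)\bigl(N - (1+t+\dots+t^{N-1})\bigr)
\]
has no zero in the open unit disc, so $m(P_A) = \log|P_A(0)| = \log(N-1)$. Therefore $m(P) - m(P_A) > 1/\rho(A)$. Among bounds which depend on $P$ only through $n$, $k(P)$ and $\diam(P)$, the order of decay in Theorem~\ref{thm:error} is thus optimal up to the logarithm.

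\subsection{Perspectives}

We do not know whether the logarithm in Theorem~\ref{thm:error} can be removed. Moreover, the polynomial in the last example varies with $N$. For a fixed polynomial the convergence can be faster, as Condon's expansions \cite{Condon} and the examples of \cite[Section~5]{BGMP} show, and our argument does not determine its exact order.

\end{document}
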